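\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\proof}{\noindent\textbf{Proof:}\ }
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{A complete description of the mutual information and estimation error curves of the additive Gaussian channel on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal $x$ is observed in independent Gaussian noise on an infinite dimensional abstract Wiener space. No assumption is made on $x$. We show that the information gained between two positive signal to noise ratios, whenever it is finite, equals one half of the integral of the non-causal mean square error. The main step is that the posterior distribution gives positive mass to at most one coset of the Cameron--Martin space; its proof uses the Gaussian correlation inequality. We then determine exactly which information and error curves occur. In particular, a finite function of the signal to noise ratio $t$ is the mutual information of some signal if and only if it has the form $c+\half\int_0^\infty\min(t,u)g(u)\,du$, where $c\ge0$ and $g$ either vanishes or is lower semicontinuous and bounded below by a decaying exponential.
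\end{abstract}

\section{Introduction}

Let $w$ be a Wiener process, or more generally the noise of an abstract Wiener space, and let $y=\rho x+w$, where the signal $x$ is independent of $w$. Put $t=\rho^2$. Two curves are attached to the signal: the mutual information $I(t)$ between $x$ and $y$, and the least mean square error $m(t)$ in estimating $x$ from the whole of $y$. For signals of finite energy they are tied by
\begin{equation}\label{imm}
\frac{dI}{d\rho}=\rho\,m,\qquad\text{that is,}\qquad I'(t)=\half\,m(t).
\end{equation}
This relation is due to Guo, Shamai and Verd\'u \cite{GSV}. Zakai \cite[Proposition 5.1]{Z} proved it on the abstract Wiener space, for signals with values in the dual space whose linear functionals have exponential moments. It appears for all square integrable signals in \cite{MZ}.

More is known in finite dimensions. For a scalar signal, finite information can replace finite energy \cite{WV}, and $m$ is infinitely differentiable for $t>0$ \cite{GWSV}. Formulas for higher derivatives in the vector case are given in \cite{PP,EM,Ng}. In the converse direction, error curves with sharp drops arise as normalized limits for codes and for sparse signals \cite{MGS,BS,RXZ}, and two essentially different scalar laws can have the same curve \cite{LB}. To our knowledge, neither the exact range of validity of \eqref{imm} on Wiener space nor the set of possible curves has been determined.

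This paper settles both questions. An arbitrary signal has a threshold $t_*\in[0,\infty]$, below which $m$ is infinite and above which it is finite. The integrated form of \eqref{imm} holds on every interval that does not start at $t_*$. At $t_*$ the information may jump. If $t_*=0$ the jump can have any size, but if $t_*>0$ it is either zero or infinite. Above the threshold $m$ is absolutely continuous, and unless $m$ vanishes there, its negative has a lower semicontinuous density that decays at most exponentially. Conversely, all curves with these properties are attained exactly, each by a single signal.

Section~2 defines the channel and states the result. Section~3 collects the tools. Section~4 treats the region above the threshold by standard filtering arguments. Section~5 excludes finite jumps at a positive threshold. In section~6 we construct a signal with a prescribed error curve, and in section~7 we add a prescribed behaviour at the threshold.

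\section{The channel model and the main result}

\noindent\textbf{A.}\quad
Let $(W,H,\mu)$ be an abstract Wiener space with $\dim H=\infty$, so that $W^*\subset H\subset W$ (cf.\ \cite{Bog}). Fix an orthonormal basis $e_1,e_2,\dots$ of $H$ which lies in $W^*$ and separates the points of $W$. For $v\in W$ put $v_i=\langle v,e_i\rangle$ and $|v|^2=\sum_iv_i^2$. Thus $|v|$ is the $H$-norm if $v\in H$, and $|v|=\infty$ otherwise. A \emph{coset} is a set of the form $v+H$.

\medskip\noindent\textbf{B.}\quad
A \emph{signal} is any $W$-valued random variable $x$. Let $w_t$ be an independent $W$-valued Brownian motion with $w_1$ of law $\mu$, and set
$$
y_t=tx+w_t,\qquad \calF_t=\sigma(y_u,\ u\le t).
$$
Then $y_t/\sqrt t$ is the output $\rho x+w$ with $\rho=\sqrt t$. The bridge $y_u-(u/t)y_t$, $u\le t$, is independent of $(x,y_t)$. Hence the posterior law $\pi_t$ of $x$ given $\calF_t$ depends only on $y_t$. Define
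\begin{gather*}
I(s,t)=I(x;y_t\,|\,y_s)\quad(0\le s<t),\qquad I(t)=I(0,t),\\
m(t)=\sum_iE\Var(x_i|\calF_t),\qquad g(t)=\sum_{i,j}E\bigl[\Cov(x_i,x_j|\calF_t)^2\bigr].
\end{gather*}
All of these may be infinite. For $t>0$ the variable $x_i-(y_t)_i/t$ is $N(0,1/t)$, so the conditional moments exist and $E\Var(x_i|\calF_t)\le1/t$. We use $g$ only for $t>0$.

If $x,x'$ are conditionally independent with law $\pi_t$, then $m(t)=\half E|x-x'|^2$. When $m(t)<\infty$, the posterior is a.s.\ a translate of a square integrable law on $H$. In that case $m(t)=E|x-E(x|y_t)|^2$, and $g(t)$ is the mean squared Hilbert--Schmidt norm of the posterior covariance. The function $m$ is nonincreasing, and we set
$$
t_*=\inf\{t\ge0:\ m(t)<\infty\}\in[0,\infty].
$$

The chain rule gives $I(s,t)=I(s,u)+I(u,t)$ for $s<u<t$. Given $\calF_s$, the process $y_{s+u}-y_s$ is the output of the same channel with prior $\pi_s$. Therefore $I(s,s+u)$, $m(s+u)$ and $g(s+u)$ are the averages of $I(u)$, $m(u)$ and $g(u)$ computed for this prior. Translating a prior changes none of these quantities.

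\medskip\noindent\textbf{C.}\quad
Call a function $g:(t_*,\infty)\to[0,\infty]$ \emph{admissible} if either $g\equiv0$, or $g$ is lower semicontinuous and $g(t)\ge\delta e^{-t/\delta}$ for some $\delta>0$ and all $t>t_*$.

\begin{theorem}\label{main}
(a) For every signal there is a $c\in[0,\infty]$ such that:
\begin{itemize}
\item[(i)] $g$ is admissible on $(t_*,\infty)$, and $m(t)=\int_t^\infty g(u)\,du<\infty$ for $t>t_*$;
\item[(ii)] for all $0\le s<t<\infty$,
$$
I(s,t)=\half\int_s^tm(u)\,du+\begin{cases}c,&s=t_*,\\0,&s\ne t_*;\end{cases}
$$
\item[(iii)] if $t_*<\infty$, then $m(t_*)=\int_{t_*}^\infty g(u)\,du$ when $c=0$, and $m(t_*)=\infty$ when $c>0$;
\item[(iv)] if $t_*>0$, then $c\in\{0,\infty\}$.
\end{itemize}
(b) Conversely, let $t_*\in[0,\infty]$, let $c\in[0,\infty]$ satisfy (iv), and let $g$ be admissible on $(t_*,\infty)$ with $\int_t^\infty g<\infty$ for $t>t_*$. Then there is a signal with this threshold $t_*$ and this function $g$ on $(t_*,\infty)$, for which (i)--(iii) hold with this $c$.
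\end{theorem}

\begin{corollary}\label{cor}
(a) For every signal and all $0<s<t$, if $I(s,t)<\infty$ then $I(s,t)=\half\int_s^tm(u)\,du$.

(b) If $I(t)$ is finite for one $t>0$, then it is finite and satisfies \eqref{imm} for every $t>0$.

(c) A function $I:(0,\infty)\to[0,\infty)$ is the mutual information of some signal if and only if
$$
I(t)=c+\half\int_0^\infty\min(t,u)\,g(u)\,du
$$
with $c\ge0$ and $g$ admissible on $(0,\infty)$. If $c=0$, the signal can be chosen to take countably many values in $W^*$ and to satisfy $Ee^{(x,h)_H}<\infty$ for all $h\in H$.
\end{corollary}

Part (a) follows from (ii) and (iv). If $I(t)<\infty$, then (ii) forces $t_*=0$, and parts (b) and (c) follow from the theorem and Fubini's theorem. The last sentence of (c) is contained in Proposition~\ref{conv}; for $g\equiv0$ take $x=0$.

\paragraph{Remark 1:}
The last sentence of the corollary says that the standing hypotheses of \cite{Z} can be met. So even under those hypotheses, and with finite energy, no regularity beyond Theorem~\ref{main} is available. For example, let $k(u)=1/(|u|\log^2|u|)$ for $0<|u|<\half$, with $k(0)=\infty$ and $k=0$ elsewhere, and let $r_1,r_2,\dots$ list the positive rationals. The function $g(t)=e^{-t}+\sum_n2^{-n}k(t-r_n)$ is admissible and integrable. Its error curve is not H\"older continuous on any interval, in contrast with the scalar case. The choice $g(t)=(1+t)^{-2}$ gives a discrete signal with $I(t)=\half\log(1+t)$ for all $t$, exactly as for one Gaussian variable.

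\section{A short review of the tools}

We use the chain rule for mutual information, its continuity along increasing $\sigma$-fields, and Pinsker's inequality (cf.\ \cite{Pin}). We also use the following results.

\medskip\noindent\textsl{(a) The Cameron--Martin theorem} (cf.\ \cite{Bog}).
Let $P^t_v$ be the law of $tv+w_t$, $t>0$, and let $Q$ be the standard normal tail function. Then
\begin{equation}\label{cm}
\int\min(dP_v^t,dP_{v'}^t)=2Q\bigl(\tfrac12\sqrt t\,|v-v'|\bigr).
\end{equation}
In particular, points of different cosets give mutually singular laws. By sufficiency, \eqref{cm} also holds for the laws of the paths on $[0,t]$.

\medskip\noindent\textsl{(b) Two Gaussian inequalities.}
Let $\gamma$ be the standard Gaussian measure on $\reals^d$. An $\eta$-Lipschitz function has $\gamma$-variance at most $\eta^2$ (the Poincar\'e inequality). If $A_1,A_2$ are closed convex sets, symmetric about the origin, then
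\begin{equation}\label{gci}
\gamma(A_1\cap A_2)\ge\gamma(A_1)\gamma(A_2).
\end{equation}
This is the Gaussian correlation inequality, proved by Royen \cite{Roy} (cf.\ \cite{LM}).

\medskip\noindent\textsl{(c) Signals of finite energy.}
Suppose that $E|x|^2<\infty$, and let $\calF^n_t$ be generated by the first $n$ coordinates of $y_u$, $u\le t$. By \cite[Theorem 2]{GSV},
\begin{equation}\label{gsv}
I(x;\calF_t^n)=\half\int_0^t\sum_{i\le n}E\Var(x_i|\calF_u^n)\,du.
\end{equation}
For bounded $\varphi=\varphi(x)$, the filtering equation of \cite{FKK} reads
\begin{equation}\label{fkk}
E(\varphi|\calF^n_t)=E\varphi+\sum_{j\le n}\int_0^t\Cov(\varphi,x_j|\calF_u^n)\,d\nu_j(u),
\end{equation}
where the innovation $\nu$ is an $n$-dimensional Brownian motion. Both formulas pass to the limit.

\begin{lemma}\label{fin}
If $E|x|^2<\infty$, then $I(t)=\half\int_0^tm(u)\,du$, and for every square integrable $\varphi=\varphi(x)$,
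\begin{equation}\label{iso}
\Var\varphi-E\Var(\varphi|\calF_t)=\int_0^t\sum_jE\bigl[\Cov(\varphi,x_j|\calF_u)^2\bigr]du.
\end{equation}
\end{lemma}

\proof
Let $n\to\infty$ in \eqref{gsv}. The $i$-th term converges by martingale convergence and is at most $Ex_i^2$. This gives the first claim.

For bounded $\varphi$, \eqref{fkk} and the It\^o isometry give \eqref{iso} with $\calF^n$ in place of $\calF$ and the sum restricted to $j\le n$. The $j$-th covariance converges in $L^2$, and its second moment is at most $\|\varphi\|_\infty^2Ex_j^2$. Dominated convergence gives \eqref{iso}.

In general, take bounded $\varphi_k\to\varphi$ in $L^2$. By \eqref{iso} for $\varphi_k-\varphi_l$, the arrays $\Cov(\varphi_k,x_j|\calF_u)$ form a Cauchy sequence in $L^2$ with respect to the product of counting measure in $j$, $du$ and $P$. Each entry tends in $L^1$ to $\Cov(\varphi,x_j|\calF_u)$, which identifies the limit.
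\qed

\section{Information, error and covariance above the threshold}

From now on the signal is arbitrary.

\begin{proposition}\label{above}
(a) $I(s,t)\ge\half\int_s^tm(u)\,du$, with equality if $m(s)<\infty$.

(b) $m(t)=\int_t^\infty g(u)\,du$ for $t>t_*$.

(c) $g$ is admissible on $(t_*,\infty)$.
\end{proposition}

\proof
(a) If $m(s)<\infty$, apply Lemma~\ref{fin} to a translate of $\pi_s$ and average. In general let $s<r<t$. Given $\calF_r$, the first $n$ coordinates of $x$ are square integrable. Apply \eqref{gsv} to them, observing only these coordinates after time $r$. Such a restriction can only lower the information and raise the error, so
$$
I(s,t)\ge I(r,t)\ge\half\int_r^t\sum_{i\le n}E\Var(x_i|\calF_u)\,du.
$$
Let $n\to\infty$ and $r\downarrow s$.

(b) Fix $s>t_*$. For square integrable $\Phi=\Phi(x,y_s)$ and $t\ge s$, \eqref{iso} applied to a translate of $\pi_s$ gives
\begin{equation}\label{iso2}
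E\Var(\Phi|\calF_s)-E\Var(\Phi|\calF_t)=\int_s^t\sum_jE\bigl[\Cov(\Phi,x_j|\calF_u)^2\bigr]du.
\end{equation}
Take for $\Phi$ the Gaussian variable $\xi_i=x_i-(y_s)_i/s$ and sum over $i$. This gives $m(s)-m(t)=\int_s^tg$. The $i$-th term of $m(t)$ is at most $\min(1/t,E\Var(x_i|\calF_s))$, so $m(t)\to0$ as $t\to\infty$.

(c) By \eqref{iso2}, the martingale $E(\Phi|\calF_t)$ is continuous in $L^2$ on $[s,\infty)$. Taking $\Phi=\xi_i$ and $\Phi=\xi_i\xi_j$, we see that $\Cov(x_i,x_j|\calF_t)=\Cov(\xi_i,\xi_j|\calF_t)$ is continuous in probability. By Fatou's lemma $g$ is lower semicontinuous on $(s,\infty)$, and hence on $(t_*,\infty)$.

If $m$ vanishes on $(t_*,\infty)$, so does $g$. Otherwise choose $s>t_*$ with $0<m(s)<\infty$, and let $x,x'$ be conditionally independent with law $\pi_s$. There are $i$ and $D$ such that the event $\{|x_i-x_i'|\ge1/D,\ |x-x'|\le D\}$ has positive probability. Every number $a$ satisfies $(x_i-a)^2+(x_i'-a)^2\ge\half(x_i-x_i')^2$. Take for $a$ the estimate of $x_i$, as a function of $y_s$ and $y_t-y_s$, and integrate against $\min(dP_x^{t-s},dP_{x'}^{t-s})$. By \eqref{cm} we obtain the usual two-point bound
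$$
E\Var(x_i|\calF_t)\ge\half E\Bigl[(x_i-x_i')^2\,Q\bigl(\tfrac12\sqrt{t-s}\,|x-x'|\bigr)\Bigr],\qquad t>s.
$$
The right side is at least $C^{-1}e^{-Ct}$ for some $C$. The left side is nonincreasing, so a bound of this form holds for all $t>0$. Finally, $g(t)\ge(E\Var(x_i|\calF_t))^2$.
\qed

\section{The posterior distribution and the information at the threshold}

At $t=0$ the law of the signal may be spread over several cosets, and the coset is then revealed at once. The next result shows that noisy observation never produces such a posterior.

\begin{proposition}\label{one}
For every signal and every $t>0$, almost surely at most one coset has positive $\pi_t$-measure.
\end{proposition}

\paragraph{Remark 2:}
Suppose that distinct values of the signal are at infinite distance from each other. If a countable list computed from $y_t$ contains $x$ almost surely, then by the proposition $y_t$ determines $x$. Thus list decoding implies unique decoding at the same signal to noise ratio, even a critical one.

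\paragraph{Remark 3:}
The proof uses the way a posterior changes under Cameron--Martin shifts, a point of view developed by Shamov \cite{Sh} for Gaussian multiplicative chaos. The use of a correlation inequality was suggested by Gladkov's result \cite{Gl}, which bounds the probability that exactly one of many increasing events occurs on a discrete cube.

\medskip\noindent\textbf{Proof of Proposition:}
The idea is as follows. If a false coset were charged, then after conditioning on many noise coordinates the false cosets would carry substantial mass with probability close to one. We colour them at random with two colours. Each colour has little mass on a symmetric convex set of noise values that is not small. By \eqref{gci}, both colours then have little mass at once too often.

By scaling we take $t=1$ and write $y=x+w$. Let $p_w$ be the posterior translated by $-x$, and let $\Xi=\Xi(w)$ be the union of the cosets other than $H$ that have positive $p_w$-measure. The set $\{(w,v):v\notin H,\ p_w(v+H)>0\}$ is Borel. Suppose that the proposition fails. Since $x$ is a sample from the posterior, the event
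\begin{equation}\label{bad}
p_w(H)>0,\qquad p_w(\Xi)>0
\end{equation}
has positive probability.

For a finite set $\Lambda$ of indices write $w=(z,\omega)$, where $z=w_\Lambda=(w_i)_{i\in\Lambda}$ and $\omega$ consists of the other coordinates. Let $\kappa_\omega$ be the posterior given the coordinates of $y$ outside $\Lambda$, again translated by $-x$. By Bayes' formula, almost surely and for all Borel sets $S$,
\begin{equation}\label{bayes}
p_{(z,\omega)}(S)=\frac{Z_S(z)}{Z_W(z)},\qquad Z_S(z)=\int_Se^{\langle z,v_\Lambda\rangle-|v_\Lambda|^2/2}\,\kappa_\omega(dv).
\end{equation}
Each $Z_S$ is finite, smooth and convex. If $\kappa_\omega(S)>0$, then $\nabla\log Z_S$ is an average of $v_\Lambda$ over $v\in S$. Since $p_w$ is equivalent to $\kappa_\omega$, the set $\Xi$ depends only on $\omega$.

By Fubini's theorem we can fix a value of $x$ for which \eqref{bad} has positive probability and \eqref{bayes} holds a.s.\ for every $\Lambda$. From here on only the noise is random.

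\medskip\noindent\textsl{Step 1: conditioning.}
There are measurable maps $u_l=u_l(w)$, $l\ge1$, such that a.s.\ on the event \eqref{bad} the cosets $u_l+H$ have union $\Xi$. To obtain them, sample independently from $p_w(\cdot\,|\,\Xi)$ by means of an auxiliary uniform variable, and fix a typical value of that variable. We can therefore choose $\alpha,\beta\in(0,1)$ and $L\ge1$ so that the event
$$
\calE=\Bigl\{p_w(\Xi)>\alpha,\ \ p_w(H)>\alpha,\ \ \min_{l\le L}p_w(u_l+H)>\beta,\ \ p_w\Bigl(\Xi\setminus\bigcup_{l\le L}(u_l+H)\Bigr)<\frac{\alpha^2}{20}\Bigr\}
$$
has positive probability. Put
$$
\eps=2^{-12L-3},\qquad\eta^2=\frac{\eps\alpha^2}{20L},\qquad D=\frac{16L^2}{\eps}.
$$
The sets $B_N=\{v:\sum_{i>N}v_i^2\le\eta^2\}$ increase to $H$. Define $\calE_N$ like $\calE$, with $B_N$ in place of $H$ in the last three conditions. Then $\calE_N\uparrow\calE$. By L\'evy's zero-one law, the conditional probability of $\calE_N$ given the first $N$ coordinates of $w$ tends in $L^1$ to the indicator of $\calE$. Hence there are $N$ and an event $\Gamma$ of positive probability, depending only on these $N$ coordinates, such that
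$$
P^*(\calE_N)\ge1-\eps,\qquad\text{where }P^*=P(\cdot\,|\,\Gamma).
$$
Put $B=B_N$ and $\Lambda=\{N+1,\dots,n\}$, with $n$ to be chosen. Under $P^*$ the vector $z$ is standard Gaussian and independent of $\omega$. Let $z'$ be a further independent copy of $z$. Each of the four points $(\pm z,\omega)$, $(\pm z',\omega)$ has law $P^*$.

\medskip\noindent\textsl{Step 2: separation.}
Let $w=(z,\omega)$, $w'=(z',\omega)$ and $k,l\le L$. We claim that
\begin{equation}\label{sep}
P^*\bigl(w,w'\in\calE_N,\ \ |(u_l(w)-u_k(w'))_\Lambda|\le D\bigr)\to0\qquad(n\to\infty).
\end{equation}
Condition on $w\in\calE_N$. Put $u=u_l(w)$ and $S=\{v:|(v-u)_\Lambda|\le D+\eta\}$. On the event in \eqref{sep}, $S$ contains $u_k(w')+B$, so $p_{w'}(S)>\beta$ and $p_{w'}(B)>\alpha$. We may thus assume that $\kappa_\omega(S),\kappa_\omega(B)>0$, and the event implies
$$
F(z'):=\log Z_S(z')-\log Z_B(z')\in[\log\beta,\ \log(1/\alpha)].
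$$
The gradient of $F$ is everywhere within $D+2\eta$ of $u_\Lambda$. So on each line parallel to $u_\Lambda$, $F$ increases at rate at least $|u_\Lambda|-D-2\eta$. The conditional probability is therefore at most
$$
\min\Bigl(1,\ \frac{\log(1/(\alpha\beta))}{(|u_\Lambda|-D-2\eta)_+}\Bigr).
$$
The vector $u$ does not depend on $n$ and is not in $H$. Hence $|u_\Lambda|\to\infty$, and \eqref{sep} follows by dominated convergence.

Call the $2L$ vectors $u_l(\pm z,\omega)$, $l\le L$, the \emph{centres of $z$}, and define the centres of $z'$ likewise. The four pairs $(\pm z,\pm z')$ have the same law. So we can fix $n$ such that the following has probability at most $\eps$: all four points lie in $\calE_N$, and some centre $a$ of $z$ and some centre $a'$ of $z'$ satisfy $|(a-a')_\Lambda|\le D$.

\medskip\noindent\textsl{Step 3: two convex sets.}
Since $|v_\Lambda|\le\eta$ on $B$, the function $\log Z_B$ is $\eta$-Lipschitz when $\kappa_\omega(B)>0$. In that case put $\lambda=\lambda(\omega)=\exp\int\log Z_B\,d\gamma$; otherwise put $\lambda=1$. Let
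$$
G=\calE_N\cap\{\lambda/2\le Z_B(z)\le2\lambda\}.
$$
The Poincar\'e and Chebyshev inequalities give $P^*(G)\ge1-\eps-\eta^2/(\log2)^2\ge1-2\eps$. On $G$ we have $Z_S=Z_B\,p_w(S)/p_w(B)$ for every $S$, and therefore
\begin{equation}\label{onG}
Z_\Xi(z)>\frac{\alpha\lambda}2,\qquad\text{and}\qquad p_w(S)\le\frac{\alpha^2}{10}\ \Longrightarrow\ Z_S(z)\le\frac{\alpha\lambda}5.
\end{equation}

Let $\theta$ be a standard Gaussian vector in $\reals^\Lambda$, and let $\chi_j$, $j\in\mathbb Z$, be uniform on $\{1,2\}$. These variables are independent of each other and of everything else. The \emph{cell} of $v$ is the integer $j=\lfloor\langle\theta,v_\Lambda\rangle\rfloor$, and the \emph{colour} of $v$ is $\chi_j$. Let $S_1,S_2$ be the parts of $\Xi$ of colours $1$ and $2$, and put
$$
A_i=\{\zeta\in\reals^\Lambda:\ Z_{S_i}(\zeta)\le\alpha\lambda/5,\ \ Z_{S_i}(-\zeta)\le\alpha\lambda/5\},\qquad i=1,2.
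$$
These sets are closed, convex and symmetric, and they depend only on $(\omega,\theta,\chi)$. If $z\in A_1\cap A_2$, then $Z_\Xi(z)\le2\alpha\lambda/5$, so $(z,\omega)\notin G$ by \eqref{onG}. Applying \eqref{gci} conditionally on $(\omega,\theta,\chi)$, we get
\begin{equation}\label{upper}
P^*(z\in A_1,\ z'\in A_2)=E^*[\gamma(A_1)\gamma(A_2)]\le P^*(z\in A_1\cap A_2)\le2\eps.
\end{equation}

\medskip\noindent\textsl{Step 4: a lower bound for the same probability.}
Put
$$
r(w)=\sum_{l\le L}p_w\{v\in u_l+B:\ |\langle\theta,(v-u_l)_\Lambda\rangle|>1\}.
$$
Its mean over $\theta$ is at most $L\eta^2$, so $r(w)\ge\alpha^2/20$ has probability at most $\eps$. Also, if $|(a-a')_\Lambda|>D$, then $|\langle\theta,(a-a')_\Lambda\rangle|\le4$ has probability at most $4/D$. There are $4L^2$ pairs of centres. Together with Step 2, this shows that the following three statements hold simultaneously with probability at least $1-8\eps-4\eps-\eps-\eps\ge\half$:
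\begin{itemize}
\item all four points lie in $G$;
\item $r<\alpha^2/20$ at all four points;
\item $|\langle\theta,(a-a')_\Lambda\rangle|>4$ for every centre $a$ of $z$ and every centre $a'$ of $z'$.
\end{itemize}
This event does not involve $\chi$. Attach to each centre its own cell and the two adjacent cells. On the event, the at most $6L$ cells attached to the centres of $z$ are different from the at most $6L$ cells attached to the centres of $z'$. With conditional probability at least $2^{-12L}$, the former all have colour $2$ and the latter all have colour $1$.

In that case, at both points $w=(\pm z,\omega)$,
$$
p_w(S_1)\le p_w\Bigl(\Xi\setminus\bigcup_{l\le L}(u_l+B)\Bigr)+r(w)\le\frac{\alpha^2}{10}.
$$
So $z\in A_1$ by \eqref{onG}. In the same way $z'\in A_2$. The left side of \eqref{upper} is therefore at least $2^{-12L-1}=4\eps$, a contradiction.
\qed

\begin{proposition}\label{nojump}
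If $0<s<t$ and $I(s,t)<\infty$, then $I(s,u)\to0$ as $u\downarrow s$.
\end{proposition}

\proof
Almost surely the prior $\pi_s$ has finite information at $t-s$. Then, for $\pi_s$-almost every $v$, the law $P_v^{t-s}$ is absolutely continuous with respect to the output law. A probability measure dominates at most countably many mutually singular probability measures. So $\pi_s$ is carried by countably many cosets, and by Proposition~\ref{one} it is carried by one.

By dominated convergence it now suffices to show that $I(u)\to0$ as $u\downarrow0$ for any prior that is carried by one coset and has $I(T)<\infty$ for some $T>0$. Let $\Pi$ be the product of the laws of $x$ and of the observed path. For $u\le T$ let $\ell_u$ be the density of their joint law with respect to $\Pi$ on $\sigma(x)\vee\calF_u$. With $\Psi(a)=a\log a-a+1\ge0$ we have $I(u)=E_\Pi\Psi(\ell_u)$. By Jensen's inequality,
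$$
0\le\Psi(\ell_u)\le E_\Pi\bigl(\Psi(\ell_T)\,|\,\sigma(x)\vee\calF_u\bigr),
$$
so the variables $\Psi(\ell_u)$ are uniformly integrable. Two independent samples $x,x'$ from the prior are at finite distance, and \eqref{cm} gives
$$
E_\Pi|\ell_u-1|\le2E\bigl[1-2Q(\tfrac12\sqrt u\,|x-x'|)\bigr]\to0.
$$
Hence $I(u)\to0$.
\qed

\noindent\textbf{Proof of Theorem \ref{main}(a):}
Proposition~\ref{above} gives (i). It also gives (ii) for $s\ne t_*$, both sides being infinite when $s<t_*$. If $t_*=\infty$, or if $m$ is not integrable to the right of $t_*$, take $c=0$. In the second case both sides of (ii) at $s=t_*$, and both sides of the equality in (iii), are infinite.

Otherwise put $c=\lim_{u\downarrow t_*}I(t_*,u)$. Letting $u\downarrow t_*$ in
$$
I(t_*,t)=I(t_*,u)+\half\int_u^tm
$$
gives (ii). Proposition~\ref{nojump} gives (iv). By Proposition~\ref{above}(a), $m(t_*)<\infty$ implies $c=0$.

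It remains to show that $c=0$ implies $m(t_*)=\lim_{u\downarrow t_*}m(u)$. Let $\varphi$ be $x_i$ truncated to $[-K,K]$. By Pinsker's inequality,
$$
E\Var(\varphi|\calF_{t_*})-E\Var(\varphi|\calF_u)=E\bigl(E(\varphi|\calF_u)-E(\varphi|\calF_{t_*})\bigr)^2\le2K^2I(t_*,u)\to0.
$$
Truncation does not increase the conditional variance. Letting $K\to\infty$, we get $E\Var(x_i|\calF_{t_*})\le\lim_{u\downarrow t_*}E\Var(x_i|\calF_u)$. Now sum over $i$ by monotone convergence. The opposite inequality holds since $m$ is nonincreasing.
\qed

\section{Signals with a prescribed estimation error}

\begin{proposition}\label{conv}
Let $f:(0,\infty)\to(0,\infty]$ be lower semicontinuous, with $f(t)\ge\delta e^{-t/\delta}$ for some $\delta>0$. There is a signal $x=\sum_iR_iJ_ie_i$, with constants $R_i$ and independent $\{0,1\}$-valued $J_i$, such that
$$
g(t)=f(t)\quad(t>0),\qquad m(t)=\int_t^\infty f\quad(t\ge0),\qquad I(s,t)=\half\int_s^tm\quad(0\le s<t).
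$$
Almost surely only finitely many $J_i$ are nonzero, and $Ee^{(x,h)_H}<\infty$ for all $h\in H$. The basis may be replaced by any infinite subfamily of it.
\end{proposition}

\paragraph{Remark 4:}
The error curve of a rare two-valued signal is close to a step, cf.\ \cite{RXZ}. Successive corrections by rare atoms are used in \cite{LB} to make two scalar curves coincide. Here independent coordinates make the curves add exactly. The task is to reach $f$ at every point while staying below it, since nothing can be subtracted.

\medskip
Consider first the scalar signal $RJ$, where $P(J=1)=a=(1+e^{\tau R^2/2})^{-1}$ and $\tau>0$. Let $q=P(J=1|\calF_t)$. Given $J=1$, the log-odds $\log(q/(1-q))$ has the law of $R^2(t-\tau)/2+R\sqrt t\,\xi$, with $\xi$ standard normal. The function $g$ of this signal is
$$
R^4E[q^2(1-q)^2]=aR^4E[q(1-q)^2\,|\,J=1]=aR^2k_R(t,\tau),
$$
where
$$
k_R(t,\tau)=R^2E\psi\bigl(R^2(t-\tau)/2+R\sqrt t\,\xi\bigr),\qquad\psi(\lambda)=\frac{e^\lambda}{(1+e^\lambda)^3}.
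$$
Note that $\int\psi=\half$. Let $V$ have density $2\psi$ and be independent of $\xi$. Then $k_R(t,\cdot)$, considered on all of $\reals$, is exactly the probability density of
\begin{equation}\label{T}
T=t+\frac{2\sqrt t}R\,\xi-\frac2{R^2}\,V.
\end{equation}
Moreover $|\psi'|\le2\psi$, so
\begin{equation}\label{harn}
|\partial_\tau\log k_R(t,\tau)|\le R^2.
\end{equation}

The proof of the proposition rests on the following approximation. Put $C=1/\delta$ and $\|\varphi\|=\sup_{t>0}e^{Ct}|\varphi(t)|$.

\begin{lemma}\label{approx}
Let $\varphi\ge0$ be continuous with support in $[\tau_-,\tau_+]$, where $0<\tau_-<\tau_+<\infty$, and let $\eps>0$. For all large $R$ there is a finite list of numbers $\tau_l\in[\tau_-,\tau_+]$, repetitions allowed, such that with $a_l=(1+e^{\tau_lR^2/2})^{-1}$,
$$
\Bigl\|\sum_la_lR^2k_R(\cdot,\tau_l)-\varphi\Bigr\|\le\eps,\qquad\sum_la_lR^2\le\int\varphi.
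$$
\end{lemma}

\noindent\textbf{Proof of Lemma:}
Put $\varphi_R(t)=\int\varphi(\tau)k_R(t,\tau)\,d\tau=E\varphi(T)$. By \eqref{T}, $\varphi_R\to\varphi$ uniformly on bounded sets. For large $R$ and all $t$,
\begin{equation}\label{tail}
P(T\le\tau_+)\le e^{2C\tau_+}Ee^{-2CT}=e^{2C\tau_+-2Ct+8C^2t/R^2}Ee^{4CV/R^2}\le2e^{2C\tau_+}e^{-3Ct/2}.
\end{equation}
It follows that $\|\varphi_R-\varphi\|\to0$.

Divide $[\tau_-,\tau_+]$ into intervals $\Delta$ whose lengths lie between $R^{-3}/2$ and $R^{-3}$. Let $\tau_\Delta$ be the left endpoint of $\Delta$, let $a_\Delta$ be the corresponding probability, and put $b_\Delta=\int_\Delta\varphi$. By \eqref{harn}, the sum $\sum_\Delta b_\Delta k_R(t,\tau_\Delta)$ lies between $e^{-1/R}\varphi_R(t)$ and $e^{1/R}\varphi_R(t)$. So it also tends to $\varphi$ in norm.

List each $\tau_\Delta$ exactly $\lfloor b_\Delta/(a_\Delta R^2)\rfloor$ times. This gives the second inequality of the lemma. By \eqref{harn}, the rounding error is at most
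$$
\sum_\Delta a_\Delta R^2k_R(t,\tau_\Delta)\le e^{-\tau_-R^2/2}R^2\cdot2R^3e^{1/R}P(T\le\tau_+),
$$
which tends to zero in norm by \eqref{tail}.
\qed

\noindent\textbf{Proof of Proposition:}
Since $f$ is lower semicontinuous, there are continuous functions $f_n\ge0$, compactly supported in $(0,\infty)$, that increase to $f$ at every point. Put $\delta_n=4^{-n}\delta$ and $S_0=0$. We construct continuous functions $S_n$ such that
\begin{equation}\label{margin}
f(t)-S_n(t)\ge\delta_ne^{-Ct},\qquad t>0.
\end{equation}
Given $S_{n-1}$, let $\varphi_n=\half(f_n-S_{n-1})_+$. Lemma~\ref{approx}, with an amplitude $R^{(n)}$, gives a finite sum $G_n\ge0$ of scalar curves with $\|G_n-\varphi_n\|\le\delta_n$. Put $S_n=S_{n-1}+G_n$. Since $\varphi_n\le\half(f-S_{n-1})$, we have
$$
f-S_n\ge\half(f-S_{n-1})-\delta_ne^{-Ct}\ge\delta_ne^{-Ct},
$$
which is \eqref{margin}.

The $S_n$ increase to a limit $S\le f$. Suppose that $S(t)<f(t)$ for some $t$. Then $S(t)$ is finite, so $G_n(t)\to0$. But $G_n(t)\ge\varphi_n(t)-\delta_n\to\half(f(t)-S(t))>0$. Hence $S=f$ everywhere.

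Assign a separate basis vector $e_i$ and an independent variable $J_i$ to each scalar signal used, and let $R_i$ and $a_i$ be its parameters. Take $R^{(n)}\ge1$ so large that the probabilities $a_i$ of stage $n$ have sum at most $2^{-n}$ and are each at most $e^{-nR^{(n)}}$. The lemma permits this. By the Borel--Cantelli lemma, $x=\sum_iR_iJ_ie_i$ is a.s.\ a finite sum.

The coordinates of $x$ remain independent under the posterior. Therefore $g$, $m$ and $I(s,t)$ are the sums of the corresponding scalar quantities. In particular $g=S=f$. By Lemma~\ref{fin}, each scalar signal satisfies $m(t)=\int_t^\infty g$ for $t\ge0$ and $I(s,t)=\half\int_s^tm$. These identities pass to the sums.

Finally, $Ee^{(x,h)_H}\le\exp\sum_ia_ie^{R_i|h_i|}$. The indices with $R_i|h_i|\le1$ contribute at most $e$ to the sum. At stage $n$ there are at most $(R^{(n)}|h|)^2$ other indices, and each contributes at most $e^{-(n-|h|)R^{(n)}}$. So the sum is finite.
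\qed

\section{Adding a threshold to the signal}

The embedding of $H$ into $W$ is compact (cf.\ \cite{Bog}), so $\|e_i\|_W\to0$. Any infinite subfamily of the basis therefore contains vectors whose $W$-norms decrease as fast as we wish.

\begin{lemma}\label{tree}
Let $0<t_*<\infty$ and $c\in\{0,\infty\}$. On any infinite subfamily of the basis there is a signal with $m=\infty$ on $[0,t_*)$, $m=0$ on $(t_*,\infty)$, $m(t_*)=c$, and $I(t_*,t)=c$ for $t>t_*$.
\end{lemma}

\proof
We plant a path in a binary tree. The likelihood ratio is then a multiplicative cascade \cite{KP}, which we decompose along the planted path as in \cite{LPP}.

To the nonempty binary words $b$ assign distinct basis vectors $e_b$, with $\|e_b\|_W\le2^{-j}$ if $b$ has length $j$. Let $\zeta$ be a sequence of fair bits, with prefixes $\zeta|j$, and put
$$
x=\sum_{j\ge1}R_je_{\zeta|j},\qquad\half t_*R_j^2=\log2-\kappa j^{-1/3}.
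$$
Here $\kappa=0$ if $c=0$, and $\kappa=\half$ if $c=\infty$. Distinct sequences give signals at infinite distance. So $m(t)=0$ if $y_t$ determines $\zeta$, and $m(t)=\infty$ otherwise.

Fix $t>0$. Give a word $b$ of length $j$ the weight
$$
q_b=2^{-j}\prod_{i\le j}\exp\bigl(R_i\langle y_t,e_{b|i}\rangle-tR_i^2/2\bigr).
$$
The sum $\ell_j$ of these weights is the likelihood ratio of the first $j$ levels with respect to pure noise. The posterior probability of $b$ given these levels is $q_b/\ell_j$. Put $U_0=1$ and $U_j=q_{\zeta|j}$. With independent standard normal $\xi_i$,
\begin{equation}\label{walk}
\log U_j=\sum_{i\le j}\bigl(R_i\sqrt t\,\xi_i+tR_i^2/2-\log2\bigr).
\end{equation}
Condition on the $\sigma$-field $\mathcal G$ generated by $\zeta$ and the $\xi_i$. Consider the words of length $j>i$ that agree with $\zeta$ in exactly their first $i$ letters before departing from it. Their total weight is then a nonnegative martingale in $j$, with mean $U_i/2$.

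Suppose that $t>t_*$, or that $t=t_*$ and $\kappa=0$. By \eqref{walk}, $\limsup U_j=\infty$ a.s. For fixed $k$, the total weight of the words that do not begin with $\zeta|k$ stays bounded in $j$, while $\ell_j\ge U_j$. Their posterior probability converges as $j\to\infty$ by martingale convergence, so the limit is zero. Thus $y_t$ determines $\zeta$.

Suppose that $t<t_*$, or that $t=t_*$ and $\kappa=\half$. By \eqref{walk} and the law of the iterated logarithm, $\log U_j\le-\half j^{2/3}$ for large $j$. Hence $\sum_jU_j<\infty$ a.s. Given $\mathcal G$, the total weight of the words of length $j\ge k$ that begin with $\zeta|k$ has mean at most $\sum_{i\ge k}U_i$. Also $P(\ell_j<\eps)\le\eps$, since $\ell_j$ is a likelihood ratio. So the posterior probability of $\zeta|k$ tends to zero in probability as $k\to\infty$, uniformly in $j\ge k$. Thus $y_t$ does not determine $\zeta$.

This proves the statements about $m$. The value of $I(t_*,t)$ follows from parts (ii)--(iv) of Theorem~\ref{main}(a).
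\qed

\noindent\textbf{Proof of Theorem \ref{main}(b):}
If $t_*=\infty$, apply Proposition~\ref{conv} with $f\equiv1$. Let $t_*<\infty$. We take the sum of two independent signals on disjoint infinite subfamilies of the basis. For such a sum, $g$, $m$ and $I(s,t)$ add.

The first signal is zero if $g\equiv0$. Otherwise it is given by Proposition~\ref{conv}, with $f=g$ on $(t_*,\infty)$. If $t_*>0$ we extend $f$ by $f=\infty$ on $(0,t_*)$ and $f(t_*)=\delta e^{-t_*/\delta}$, which keeps it lower semicontinuous.

If $t_*>0$, the second signal is that of Lemma~\ref{tree}. If $t_*=0$, let $v$ be a sum of infinitely many basis vectors with summable $W$-norms, so that $v\in W\setminus H$. The second signal is then $Kv$, where $K$ is an integer valued random variable of entropy $c$. By the law of large numbers, $y_t$ determines $K$ for every $t>0$. So this signal has $m=g=0$ on $(0,\infty)$, $I(0,t)=c$, and $I(s,t)=0$ for $s>0$. Its error at $t=0$ is zero if $c=0$ and infinite if $c>0$.

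In each case the sum has threshold $t_*$, has the prescribed function $g$ above it, and satisfies (i)--(iii) with the prescribed $c$.
\qed

\end{document}
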